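\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\Gam}{\mathrm{Gamma}}
\newcommand{\PD}{\mathrm{PD}}

\title{Stick-breaking given the species sampling size,\\ by deletion and replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that species have the abundances of a Pitman--Yor process, and that
exactly $m$ individuals have been caught by time $\lambda$. James (2019)
described the size-biased order of the species frequencies under this
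conditioning by an explicit stick-breaking scheme. We give a short
probabilistic proof of his theorem. Delete the species of the first individual,
and wait until the individuals lost in this way have been replaced. The sample
then has size $m$ again, and the remaining abundances have the same conditional
law as before, at a later time. Beta--gamma algebra expresses the deleted
abundance through the waiting time, and repeating the step gives the theorem.
Apart from beta--gamma algebra, the only tool is the Mecke formula. A change of
measure in the case $m=1$ gives the normalized generalized gamma case $m=0$, and
also treats every $\theta>-\alpha$ without further randomization.
\end{abstract}

\section{Introduction}

Let $F(y)=\sum_{\ell\ge1}P_\ell\,\mathbb{I}_{\{U_\ell\le y\}}$ be a random
discrete distribution function, with ranked masses $(P_\ell)$ summing to one and
independent iid uniform locations $(U_\ell)$. Drawing the masses one at a time
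without replacement, with probabilities proportional to their sizes, produces
their size-biased permutation. We write it in stick-breaking form,
\begin{equation}\label{stick}
\tilde P_\ell=(1-W_\ell)\prod_{i<\ell}W_i,\qquad \ell\ge1 .
\end{equation}
Throughout, $0<\alpha<1$. When $(P_\ell)$ has the Poisson--Dirichlet law
$\PD(\alpha,\theta)$, $\theta>-\alpha$, one calls $F$ a Pitman--Yor process
\cite{IJ01,PY97}. In that case Perman, Pitman and Yor \cite{PPY92} showed that
the $W_\ell$ are independent $\Beta(\theta+\ell\alpha,1-\alpha)$ variables. See
Bertoin \cite{Ber06} for a proof by Palm calculus, and Basrak \cite{Bas25} for a
recent one by beta--gamma algebra.

Outside the two-parameter family the $W_\ell$ are dependent, and few explicit
descriptions are available. One was found for the normalized generalized gamma
process by James \cite{J13}. Other representations of that process appear in
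\cite{Fav16,Fav14,LC15}, and its inverse Gaussian case is studied in
\cite{Cer26,Fav12}. James \cite{J19} later placed his result at $m=0$ in a family
of representations indexed by the number $m$ of individuals sampled up to a time
$\lambda$. The main result there is \cite[Theorem 4.1]{J19}, for $m\ge1$, with the
cases $m=0$ and $m=1$ stated as \cite[Theorems 3.1 and 3.2]{J19}. Our purpose is
to give a simpler proof of these three theorems.

The proof in \cite{J19} starts from the joint density, taken from \cite{PPY92}, of
$n$ sticks and the remaining stable mass. An $n$-fold integral identity
introduces latent variables $R_1,\dots,R_n$, and a moment formula removes the
stable density. A second augmentation then produces integers $N_1,\dots,N_n$,
whose laws are identified by comparison with a separately computed waiting time
density. We instead construct $N_\ell$ and $R_\ell$ directly from the abundances,
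one stick at a time, so that the formula for $W_\ell$ holds pathwise. The joint
density of \cite{PPY92}, the $n$-fold identity and the moment formula are not
needed. The argument is Lemma~\ref{step}; the rest consists of iterating it and
writing the result in the variables of \cite{J19}.

\subsection{Counts, waiting times and replacement}\label{idea}

We use the mixed Poisson model of species sampling, in the reading due to Pitman
\cite{PitMix} and described in \cite{J19}. Individuals of a species with
abundance $x$ are caught at the times of a Poisson process of rate $x$. Given the
abundances, the number $\mathcal N(\lambda)$ caught by time $\lambda$ is
therefore Poisson, with mean $\lambda$ times the total abundance.

Here is the idea of the proof. Given $\mathcal N(\lambda)=m\ge1$, the species of
the first individual is a size-biased pick. Say that it accounts for $k$ of the
$m$ individuals. Its abundance is then a $\Gam(k-\alpha)$ variable divided by
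$\lambda$, independent of the other abundances. Delete this species and wait for
$k$ new individuals. The wait is a $\Gam(k)$ variable divided by the remaining
total abundance, and it restores the sample size to $m$. We are free to couple
the two gamma variables so that the first is a $\Beta(k-\alpha,\alpha)$ fraction
of the second. That fraction is the beta variable in James's theorem.

\begin{rem}
The ingredients have precedents. The deletion identity \eqref{mecked} is a
one-block version of standard calculations for Poisson--Kingman partitions and
normalized random measures \cite{JLP09,PPY92,Pit03}. The waiting identity
\eqref{wait} is the randomization of \cite[Proposition 1.1]{J19}, which takes one
line to reprove. Identities among beta, gamma and generalized gamma variables are
central to \cite{J13}, and the $\Gam(\alpha)$ variable below is the probabilistic
counterpart of the gamma integral behind \cite[Proposition 3.1]{J19}. The
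simplification comes from conditioning on $k$ at the outset, which makes the
deleted abundance independent of the rest.
\end{rem}

\subsection{Two standard facts}

We write $G_a$ for a $\Gam(a)$ variable of unit scale and $\beta_{a,b}$ for a
$\Beta(a,b)$ variable. \emph{Beta--gamma algebra} is the fact that, for
independent $G_a$ and $G_b$, the ratio $G_a/(G_a+G_b)\sim\Beta(a,b)$ is
independent of the sum $G_a+G_b\sim\Gam(a+b)$.

Let $\Q$ be the law of a Poisson process on $(0,\infty)$ with intensity
\[
\rho_\alpha(x)\,dx=\frac{\alpha}{\Gamma(1-\alpha)}\,x^{-1-\alpha}\,dx .
\]
We view a configuration $\pi$ as a countable set and put $|\pi|=\sum_{x\in\pi}x$.
Under $\Q$ the set is infinite, and $|\pi|$ is distributed as the positive stable
variable $S_\alpha$ with $\EE[e^{-\lambda S_\alpha}]=e^{-\lambda^\alpha}$. The
\emph{Mecke formula} \cite[Theorem 4.1]{LP18} states that, for measurable
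$\phi\ge0$,
\begin{equation}\label{mecke}
\int\sum_{x\in\pi}\phi(x,\pi\setminus\{x\})\,\Q(d\pi)
=\int\!\!\int_0^\infty\phi(x,\pi)\,\rho_\alpha(x)\,dx\,\Q(d\pi).
\end{equation}

\section{The $\PD(\alpha,\theta)$ abundances given $\mathcal N(\lambda)$}

For $\nu\in\mathbb R$ and $\lambda>0$ define
\begin{equation}\label{tilt}
Z_\nu(\lambda)=\EE[S_\alpha^\nu e^{-\lambda S_\alpha}],\qquad
\Q_{\nu,\lambda}(d\pi)=\frac{|\pi|^\nu e^{-\lambda|\pi|}}{Z_\nu(\lambda)}\,\Q(d\pi).
\end{equation}
The constant is clearly finite for $\nu\ge0$. It is finite for $\nu<0$ because
$\Gamma(p)\EE[S_\alpha^{-p}]=\int_0^\infty t^{p-1}e^{-t^\alpha}dt<\infty$ for
$p>0$. For $\Pi\sim\Q_{\nu,\lambda}$, let $S_{\alpha,\nu}(\lambda)$ denote a
variable distributed as $|\Pi|$, and let $\PP^{[\nu]}_\alpha(\lambda)$ be the law
of the ranked points of $\Pi/|\Pi|$. Since the tilt depends only on $|\pi|$, this
is the Poisson--Kingman law with the same name in \cite{J19}.

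The $\PD(\alpha,\theta)$ model is obtained by giving the abundances the law
proportional to $|\pi|^{-\theta}\Q(d\pi)$ and normalizing them
\cite{Pit03,PY97}. The likelihood of $\{\mathcal N(\lambda)=m\}$ is proportional
to $|\pi|^me^{-\lambda|\pi|}$. By Bayes' rule the abundances given this event
have law $\Q_{m-\theta,\lambda}$, and the ranked frequencies have law
$\PP^{[m-\theta]}_\alpha(\lambda)$. As in \cite{J19}, the main case is $\theta=0$.

\subsection{Notation for the densities}

The following functions, defined for $0<r<w<1$, appear in the statements:
\begin{align}
g_\nu(r|\lambda)&=\alpha\lambda^\alpha r^{-\nu-1}\,
   \frac{Z_\nu(\lambda/r)}{Z_\nu(\lambda)},&
M_\nu(r)&=\EE\big[(r+(1-r)\beta_{1-\alpha,\alpha})^{\nu-1}\big],\label{gM}\\
f_\nu(r|\lambda)&=M_\nu(r)\,g_\nu(r|\lambda),&
D_\nu(w,r)&=\frac{r^{\nu-\alpha}w^{-\nu}(1-w)^{-\alpha}(w-r)^{\alpha-1}}
   {\Gamma(1-\alpha)\Gamma(\alpha)}.\label{fD}
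\end{align}
From $Z_0(\lambda)=e^{-\lambda^\alpha}$ and
$Z_1(\lambda)=\alpha\lambda^{\alpha-1}e^{-\lambda^\alpha}$ we get
\begin{equation}\label{g01}
g_1(r|\lambda)=\alpha\lambda^\alpha r^{-\alpha-1}e^{\lambda^\alpha-(\lambda/r)^\alpha},
\qquad g_0(r|\lambda)=r^\alpha g_1(r|\lambda).
\end{equation}

\begin{rem}
This remark only translates notation. Put
$\Omega_m(\lambda^\alpha)=\alpha^{-1}\lambda^{m-\alpha}e^{\lambda^\alpha}Z_m(\lambda)$.
Then
\[
f_m(r|\lambda)=\frac{\Omega_m(\lambda^\alpha/r^\alpha)}{\Omega_m(\lambda^\alpha)}\,
M_m(r)\,g_1(r|\lambda),
\]
which is the density in \cite[Proposition 4.1]{J19}, where $g_1$ is written
$f_{R_1}$. Our $\Omega_m$ is the one used there. Indeed, the Laplace transform of
$S_\alpha$ gives
$\sum_{m\ge0}\alpha z\,\Omega_m(z)t^m/m!=\exp\{z(1-(1-t)^\alpha)\}$ for $|t|<1$.
Comparing coefficients yields the generalized Stirling polynomial
$\Omega_m(z)=\sum_{\ell=1}^m\frac{z^{\ell-1}}{\alpha\,\ell!}
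\sum_{j=1}^\ell(-1)^j\binom{\ell}{j}(-j\alpha)_m$ for $m\ge1$, with $(\cdot)_m$
the rising factorial.
\end{rem}

\section{Stick-breaking for $\PP^{[m]}_\alpha(\lambda)$, $m\ge1$}

\subsection{One step of deletion and replacement}\label{construct}

Fix an integer $m\ge1$ and $\lambda>0$, and let $\Pi\sim\Q_{m,\lambda}$. Make three
draws.
\begin{enumerate}
\item[(a)] Pick a point $J$ of $\Pi$, choosing $x$ with probability $x/|\Pi|$. Set
$\Pi'=\Pi\setminus\{J\}$ and $W=|\Pi'|/|\Pi|$.
\item[(b)] Given $(\Pi,J)$, draw $N$ with $N-1\sim\mathrm{Binomial}(m-1,1-W)$.
\item[(c)] Draw $G\sim\Gam(\alpha)$ independently of $(\Pi,J,N)$.
\end{enumerate}
Define
\[
H=\lambda J+G,\qquad \beta=\frac{\lambda J}{H},\qquad
Y=\frac{H}{|\Pi'|},\qquad R=\frac{\lambda}{\lambda+Y}.
\]
In the language of Section~\ref{idea}, $N$ counts the deleted individuals and $Y$
plays the part of the waiting time. Since
$1/W-1=J/|\Pi'|=\beta Y/\lambda$, we have identically
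\begin{equation}\label{path}
W=\Big[1+\beta\,\frac{1-R}{R}\Big]^{-1}.
\end{equation}

\begin{lem}\label{step}
Let $1\le k\le m$.
\begin{enumerate}
\item[(i)] The event $\{N=k\}$ has probability
\[
q_{k,m}(\lambda)=\binom{m-1}{k-1}\frac{\alpha\Gamma(k-\alpha)}{\Gamma(1-\alpha)}\,
\lambda^{\alpha-k}\,\frac{Z_{m-k}(\lambda)}{Z_m(\lambda)} .
\]
\item[(ii)] Given $N=k$, the variable $Y$ is distributed as the ratio
$G_k/S_{\alpha,m-k}(\lambda)$ of independent variables. Its density is
$y^{k-1}Z_m(\lambda+y)/[\Gamma(k)Z_{m-k}(\lambda)]$, $y>0$.
\item[(iii)] Given $N=k$ and $Y=y$, the variables $\beta$ and $\Pi'$ are
independent, with laws $\Beta(k-\alpha,\alpha)$ and $\Q_{m,\lambda+y}$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $\Pi$, for $x\in\Pi$ the event $\{J=x,N=k\}$ has probability
$\binom{m-1}{k-1}x^k(|\Pi|-x)^{m-k}/|\Pi|^m$. The denominator cancels the power in
\eqref{tilt}, so the Mecke formula gives
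\begin{multline}\label{mecked}
\PP(N=k,\,J\in dx,\,\Pi'\in d\pi)\\
=\frac{1}{Z_m(\lambda)}\binom{m-1}{k-1}
\Big[x^ke^{-\lambda x}\rho_\alpha(x)\,dx\Big]
\Big[|\pi|^{m-k}e^{-\lambda|\pi|}\,\Q(d\pi)\Big].
\end{multline}
Taking total masses proves (i). The product form shows that, given $N=k$, the
variables $\lambda J\sim\Gam(k-\alpha)$ and $\Pi'\sim\Q_{m-k,\lambda}$ are
independent.

By beta--gamma algebra, given $N=k$, the three variables
$\beta\sim\Beta(k-\alpha,\alpha)$, $H\sim\Gam(k)$ and $\Pi'$ are therefore
independent. In particular $\beta$ is conditionally independent of $(Y,\Pi')$.
Given also $\Pi'=\pi$, the variable $Y=H/|\pi|$ has density
$|\pi|^ky^{k-1}e^{-y|\pi|}/\Gamma(k)$. Multiplying by $\Q_{m-k,\lambda}(d\pi)$
restores the power $|\pi|^m$:
\begin{equation}\label{wait}
\PP(Y\in dy,\,\Pi'\in d\pi\mid N=k)
=\frac{y^{k-1}Z_m(\lambda+y)}{\Gamma(k)Z_{m-k}(\lambda)}\,dy\;\Q_{m,\lambda+y}(d\pi).
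\end{equation}
This proves (ii) and (iii).
\end{proof}

\subsection{The law of $(N,R,W)$}

For $1\le k\le m$ and $0<r<w<1$ set
\begin{align*}
a_k(r)&=\binom{m-1}{k-1}\frac{\Gamma(k-\alpha)}{\Gamma(1-\alpha)\Gamma(k)}\,
(1-r)^{k-1}r^{m-k},\\
b_k(w|r)&=\frac{\Gamma(k)}{\Gamma(k-\alpha)\Gamma(\alpha)}\,
r^{k-\alpha}(1-r)^{1-k}\,w^{-k}(1-w)^{k-\alpha-1}(w-r)^{\alpha-1}.
\end{align*}

\begin{lem}\label{dens}
The function $b_k(\cdot|r)$ is the density of
$[1+\beta_{k-\alpha,\alpha}(1-r)/r]^{-1}$, and
\begin{equation}\label{onestep}
\PP(N=k,\,R\in dr,\,W\in dw,\,\Pi'\in d\pi)
=g_m(r|\lambda)\,a_k(r)\,b_k(w|r)\,dr\,dw\;\Q_{m,\lambda/r}(d\pi).
\end{equation}
Moreover $\sum_ka_k(r)=M_m(r)$ and $\sum_ka_k(r)b_k(w|r)=D_m(w,r)$.
\end{lem}

\begin{proof}
If $w=[1+b(1-r)/r]^{-1}$, then
\[
b=\frac{r(1-w)}{(1-r)w},\qquad 1-b=\frac{w-r}{(1-r)w},\qquad
\Big|\frac{db}{dw}\Big|=\frac{r}{(1-r)w^2},
\]
which turns the $\Beta(k-\alpha,\alpha)$ density into $b_k(w|r)$. Next multiply
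the expressions in Lemma~\ref{step}(i) and (ii), and put $y=\lambda(1-r)/r$, so
that $|dy|=\lambda r^{-2}dr$. This gives
$\PP(N=k,R\in dr)=g_m(r|\lambda)a_k(r)\,dr$. Now \eqref{onestep} follows from
Lemma~\ref{step}(iii) and \eqref{path}. Both sums are instances of the binomial
theorem, because
$\EE[\beta_{1-\alpha,\alpha}^{k-1}]=\Gamma(k-\alpha)/[\Gamma(1-\alpha)\Gamma(k)]$
and
\begin{equation}\label{binom}
a_k(r)\,b_k(w|r)=\binom{m-1}{k-1}(1-w)^{k-1}w^{m-k}\,D_m(w,r).\qedhere
\end{equation}
\end{proof}

\subsection{The sequence $(W_\ell)$ given $\mathcal N(\lambda)=m$}

Parts (i)--(iii) of the next result are \cite[Theorem 4.1]{J19}, together with the
law of its latent variables. Part (iv) is the rule for generating those variables
given in \cite[Proposition 4.1 and Corollary 4.1]{J19}.

\begin{thm}[James]\label{main}
Let $m\ge1$ be an integer and $\lambda>0$. The size-biased permutation of
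$(P_\ell)\sim\PP^{[m]}_\alpha(\lambda)$ can be realized in the form \eqref{stick},
jointly with variables $R_\ell\in(0,1)$ and $N_\ell\in\{1,\dots,m\}$, so that the
following hold. Write $\lambda_0=\lambda$ and
$\lambda_\ell=\lambda/(R_1\cdots R_\ell)$.
\begin{enumerate}
\item[(i)] Given $R_1,\dots,R_{\ell-1}$, the variable $R_\ell$ has density
$f_m(\cdot|\lambda_{\ell-1})$. Given the whole sequence $(R_i)$, the $W_\ell$ are
independent, and $W_\ell$ has density $B_{m,\alpha}(\cdot|R_\ell)$, where
\[
B_{m,\alpha}(w|r)=\frac{D_m(w,r)}{M_m(r)},\qquad r<w<1,
\]
does not depend on $\lambda$.
\item[(ii)] Given $(R_i)$, the pairs $(N_\ell,W_\ell)$ are independent. The event
$\{N_\ell=k\}$ has conditional probability $a_k(R_\ell)/M_m(R_\ell)$, and on this
event $W_\ell$ has conditional density $b_k(\cdot|R_\ell)$. Thus $B_{m,\alpha}$ is
a mixture of the $m$ densities $b_1,\dots,b_m$.
\item[(iii)] For every $\ell$,
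\[
W_\ell=\Big[1+\beta_\ell\,\frac{1-R_\ell}{R_\ell}\Big]^{-1},
\]
where, given the whole sequence $(N_i,R_i)$, the $\beta_\ell$ are independent with
laws $\Beta(N_\ell-\alpha,\alpha)$.
\item[(iv)] Given $(N_i,R_i)_{i<\ell}$, the event $\{N_\ell=k\}$ has probability
$q_{k,m}(\lambda_{\ell-1})$, and on this event $\lambda_\ell-\lambda_{\ell-1}$ is
conditionally distributed as $G_k/S_{\alpha,m-k}(\lambda_{\ell-1})$.
\end{enumerate}
\end{thm}

\begin{proof}
Start from $\Pi_0\sim\Q_{m,\lambda}$. For $\ell=1,2,\dots$ apply the step of
Section~\ref{construct} to $(\Pi_{\ell-1},\lambda_{\ell-1})$, with fresh
randomness. Call the results $J_\ell,W_\ell,N_\ell,\beta_\ell,R_\ell$, and call the
remaining configuration $\Pi_\ell$. Draw (a) uses only the current configuration,
so $(J_\ell)$ is a size-biased permutation of $\Pi_0$. Since
$W_\ell=|\Pi_\ell|/|\Pi_{\ell-1}|$, the frequencies
$\tilde P_\ell=J_\ell/|\Pi_0|$ satisfy \eqref{stick}.

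We claim that, given $(N_i,R_i,W_i)_{i\le\ell}$, the configuration $\Pi_\ell$ has
law $\Q_{m,\lambda_\ell}$. This is true for $\ell=0$. If it is true for $\ell-1$,
then Lemmas~\ref{step} and~\ref{dens} apply conditionally to step $\ell$, with
$\lambda_{\ell-1}$ in place of $\lambda$, and \eqref{onestep} gives the claim for
$\ell$. This proves (iv). It also shows that $(N_\ell,R_\ell,W_\ell)_{\ell\le n}$
has joint density
\begin{equation}\label{joint}
\prod_{\ell=1}^n
f_m\Big(r_\ell\,\Big|\,\frac{\lambda}{r_1\cdots r_{\ell-1}}\Big)\cdot
\frac{a_{k_\ell}(r_\ell)}{M_m(r_\ell)}\cdot b_{k_\ell}(w_\ell|r_\ell).
\end{equation}
By Lemma~\ref{dens}, the second factor is a probability mass function in $k_\ell$,
the third is a probability density in $w_\ell$, and their product summed over
$k_\ell$ is $B_{m,\alpha}(w_\ell|r_\ell)$. Together with \eqref{path}, this gives
(i)--(iii) for the first $n$ indices, with the conditioning restricted to those
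indices. The resulting conditional laws of the first $j$ coordinates are the same
for every $n\ge j$. They therefore remain valid given the whole sequences.
\end{proof}

Substituting \eqref{binom} in \eqref{joint} gives \cite[Corollary 4.2]{J19}, as
draw (b) would suggest.

\begin{cor}
Given the sequence $(W_i,R_i)$, the variables $N_\ell-1$ are independent with laws
$\mathrm{Binomial}(m-1,1-W_\ell)$.
\end{cor}

\subsection{The case $m=1$}

Let $\mathbf e_1,\mathbf e_2,\dots$ be iid standard exponential variables, let
$\tilde G_\ell=\mathbf e_1+\dots+\mathbf e_\ell$ with $\tilde G_0=0$, and set
\begin{equation}\label{Rexp}
R_\ell(\lambda)=\Big(\frac{\lambda^\alpha+\tilde G_{\ell-1}}
{\lambda^\alpha+\tilde G_\ell}\Big)^{1/\alpha}.
\end{equation}
The variable $R_1(\lambda)$ has distribution function
$e^{\lambda^\alpha-(\lambda/r)^\alpha}$, and hence density $g_1(\cdot|\lambda)$ by
\eqref{g01}. Also
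$\lambda/\prod_{i<\ell}R_i(\lambda)=(\lambda^\alpha+\tilde G_{\ell-1})^{1/\alpha}$.
So \eqref{Rexp} is a sequence whose successive conditional densities are
$g_1(\cdot|\lambda_{\ell-1})$. For $m=1$ we have $N_\ell=1$ and $f_1=g_1$, and
Theorem~\ref{main} becomes \cite[Theorem 3.2]{J19}.

\begin{cor}
Under $\PP^{[1]}_\alpha(\lambda)$ one may take
$W_\ell=[1+\beta_\ell(1-R_\ell(\lambda))/R_\ell(\lambda)]^{-1}$, with iid
$\Beta(1-\alpha,\alpha)$ variables $\beta_\ell$ independent of \eqref{Rexp}. Given
\eqref{Rexp}, the $W_\ell$ are independent with densities
$D_1(\cdot,R_\ell(\lambda))$.
\end{cor}

\section{Stick-breaking for $\PP^{[\nu]}_\alpha(\lambda)$, $\nu$ real}

Draws (a) and (c), and hence $R$ and $W$, make no reference to $m$. They can be
applied to $\Pi\sim\Q_{\nu,\lambda}$ for any real $\nu$. Taking $\nu=m-\theta$ below
describes $\PD(\alpha,\theta)$ given $\mathcal N(\lambda)=m$, for all $m\ge0$ and
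$\theta>-\alpha$. In \cite{J19}, general $\theta$ is reached by randomizing
$\lambda$.

\begin{thm}\label{real}
Theorem~\ref{main}(i) holds with any real $\nu$ in place of $m$.
\end{thm}

\begin{proof}
For $m=1$ we have $a_1=1$ and $b_1=D_1$, so \eqref{onestep} gives $(R,W,\Pi')$ the
law
\[
\frac{\alpha\lambda^\alpha r^{-2}}{Z_1(\lambda)}\,D_1(w,r)\,dr\,dw\;
|\pi|\,e^{-\lambda|\pi|/r}\,\Q(d\pi).
\]
Replacing $\Q_{1,\lambda}$ by $\Q_{\nu,\lambda}$ multiplies this law by
$|\Pi|^{\nu-1}Z_1(\lambda)/Z_\nu(\lambda)$, where $|\Pi|=|\pi|/w$. Since
$D_\nu=(r/w)^{\nu-1}D_1$, the result is
\begin{equation}\label{realstep}
\PP(R\in dr,\,W\in dw,\,\Pi'\in d\pi)
=g_\nu(r|\lambda)\,D_\nu(w,r)\,dr\,dw\;\Q_{\nu,\lambda/r}(d\pi).
\end{equation}
Under the density $D_1(\cdot,r)$, the ratio $r/w$ is distributed as
$r+(1-r)\beta_{1-\alpha,\alpha}$. Hence $\int_r^1D_\nu(w,r)\,dw=M_\nu(r)$. The
induction in the proof of Theorem~\ref{main}, with \eqref{realstep} in place of
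\eqref{onestep}, shows that $(R_\ell,W_\ell)_{\ell\le n}$ has density
\[
\prod_{\ell=1}^nf_\nu\Big(r_\ell\,\Big|\,\frac{\lambda}{r_1\cdots r_{\ell-1}}\Big)\,
\frac{D_\nu(w_\ell,r_\ell)}{M_\nu(r_\ell)},
\]
and the conclusion follows as before.
\end{proof}

\subsection{The case $m=0$: normalized generalized gamma processes}

The law $\Q_{0,\lambda}$ is that of a Poisson process with intensity
$e^{-\lambda x}\rho_\alpha(x)\,dx$. Thus $\PP^{[0]}_\alpha(\lambda)$ is the law of
the masses of a normalized generalized gamma process. We recover the
representation of \cite{J13} and \cite[Theorem 3.1]{J19}.

\begin{cor}
Under $\PP^{[0]}_\alpha(\lambda)$ one may take
$W_\ell=1-\beta_\ell\,[1-R_\ell(\lambda)]$, with iid $\Beta(1-\alpha,\alpha)$
variables $\beta_\ell$ independent of \eqref{Rexp}.
\end{cor}

\begin{proof}
By \eqref{fD} and \eqref{g01},
\[
g_0(r|\lambda)\,D_0(w,r)
=g_1(r|\lambda)\,\frac{(1-w)^{-\alpha}(w-r)^{\alpha-1}}{\Gamma(1-\alpha)\Gamma(\alpha)} .
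\]
The fraction is the density of $1-\beta_{1-\alpha,\alpha}(1-r)$ on $(r,1)$. So it
equals $D_0(w,r)/M_0(r)$, and $f_0=g_1$. By Theorem~\ref{real}, $(R_\ell)$ has the
law of \eqref{Rexp}, and given this sequence the ratios $(1-W_\ell)/(1-R_\ell)$ are
iid $\Beta(1-\alpha,\alpha)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bas25} Basrak, B. (2025). On generalized arcsine laws and residual
allocation models. arXiv:2510.22066.

\bibitem{Ber06} Bertoin, J. (2006). \emph{Random Fragmentation and Coagulation
Processes}. Cambridge University Press.

\bibitem{Cer26} Cerquetti, A. (2026). On two overlooked stick-breaking
constructions of the normalized inverse Gaussian process. arXiv:2606.19306.

\bibitem{Fav16} Favaro, S., Lijoi, A., Nava, C., Nipoti, B., Pr\"unster, I. and
Teh, Y. W. (2016). On the stick-breaking representation for homogeneous NRMIs.
\emph{Bayesian Anal.} \textbf{11}, 697--724.

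\bibitem{Fav12} Favaro, S., Lijoi, A. and Pr\"unster, I. (2012). On the
stick-breaking representation of normalized inverse Gaussian priors.
\emph{Biometrika} \textbf{99}, 663--674.

\bibitem{Fav14} Favaro, S., Lomeli, M., Nipoti, B. and Teh, Y. W. (2014). On the
stick-breaking representation of $\sigma$-stable Poisson--Kingman models.
\emph{Electron. J. Stat.} \textbf{8}, 1063--1085.

\bibitem{IJ01} Ishwaran, H. and James, L. F. (2001). Gibbs sampling methods for
stick-breaking priors. \emph{J. Amer. Statist. Assoc.} \textbf{96}, 161--173.

\bibitem{J13} James, L. F. (2013). Stick-breaking PG$(\alpha,\zeta)$-generalized
gamma processes. arXiv:1308.6570.

\bibitem{J19} James, L. F. (2019). Stick-breaking Pitman--Yor processes given the
species sampling size. arXiv:1908.07186.

\bibitem{JLP09} James, L. F., Lijoi, A. and Pr\"unster, I. (2009). Posterior
analysis for normalized random measures with independent increments.
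\emph{Scand. J. Stat.} \textbf{36}, 76--97.

\bibitem{LP18} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson
Process}. Cambridge University Press.

\bibitem{LC15} Lau, J. W. and Cripps, E. (2015). Stick-breaking representation and
computation for normalized generalized gamma processes. \emph{Sankhy\=a A}
\textbf{77}, 300--329.

\bibitem{PPY92} Perman, M., Pitman, J. and Yor, M. (1992). Size-biased sampling of
Poisson point processes and excursions. \emph{Probab. Theory Related Fields}
\textbf{92}, 21--39.

\bibitem{Pit03} Pitman, J. (2003). Poisson--Kingman partitions. In \emph{Science and
Statistics: A Festschrift for Terry Speed}, 1--34. Institute of Mathematical
Statistics.

\bibitem{PitMix} Pitman, J. Unpublished manuscript on mixed Poisson models for
species sampling, as cited in \cite{J19}.

\bibitem{PY97} Pitman, J. and Yor, M. (1997). The two-parameter Poisson--Dirichlet
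distribution derived from a stable subordinator. \emph{Ann. Probab.} \textbf{25},
855--900.

\end{thebibliography}
\end{document}
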